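\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
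\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Modular minimal models of Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compactified Jacobians, minimal models, N\'eron models.}
\subjclass[2020]{14H40, 14D22, 14E30, 14D06}

\begin{abstract}
Let $C$ be a smooth curve of genus at least $2$ over $k((t))$, where $k$ is algebraically closed of characteristic $0$. With no hypothesis on the reduction of $C$, we prove that its Jacobian has a model that is both \emph{modular} and \emph{minimal}: it is a moduli space of sheaves, its singularities are canonical, and its canonical class is torsion. The model comes from a reduction theorem for curves. After a canonical base change, which can be smaller than the one needed for stable reduction, the minimal regular model of $C$ has a reduced special fibre with ADE singularities of Milnor number at most $8$.

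We also determine which V-compactified Jacobians of curves with planar singularities give minimal models, and we construct analogues in higher genus of Kodaira's non-reduced fibres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fava, Pagani and Viviani \cite{FPV2} classified the modular limits of the Jacobian of a smooth curve that degenerates to a nodal curve. In this paper we put no restriction on the degeneration, and we ask for a limit that is also the right one for birational geometry.

\vspace{0.1cm}

\textbf{Question:} Given an arbitrary one-parameter degeneration of smooth curves, does the Jacobian have a model that is at the same time modular and minimal?

\vspace{0.2cm}

Let $k$ be algebraically closed of characteristic $0$, let $R=k[[t]]$ and $K=k((t))$, and let $C$ be a smooth, projective, geometrically connected curve of genus $g\geq 2$ over $K$. A normal, flat and proper $R$-model of $\Pic^d_C$ is a \textbf{minimal model} if it has canonical singularities and its canonical divisor is torsion. Some authors require terminal singularities. We call such models \emph{terminal minimal models}, and they are crepant to ours.

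In genus one the answer is classical: the minimal elliptic surface of Kodaira and N\'eron is a moduli space of sheaves on its own fibres (see \cite{Br}). In higher genus, minimal models exist by the minimal model program (see \cite{Ko}), but the program does not describe them.

There are two obvious modular candidates, and both fail. The first is a compactified Jacobian of the minimal regular model of $C$. The special fibre of that model may be non-reduced, and even when it is integral the total space of the compactified Jacobian need not be log canonical. The second is the Galois quotient of a compactified Jacobian of the stable reduction. It is already not minimal when $C$ acquires a single cusp. We show that the construction succeeds for a suitably chosen base change.

\subsection*{The results}
For $n\geq 1$, let $K_n=k((t^{1/n}))$, let $R_n$ be its ring of integers, and let $\X_n$ be the minimal regular model of $C_{K_n}$. Set
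$$
m(n):=\operatorname{length}_{R_n}\frac{H^1(\X_n,\O)}{H^1(\X_1,\O)\otimes_R R_n}.
$$
If $C_{K_e}$ has stable reduction, then $c:=m(e)/e$ is Chai's \emph{base change conductor} \cite{Ch} of the Jacobian. We say that $n$ is \textbf{optimal} if it maximizes $(m(n)+1)/n$. Optimal integers exist and are at most $e$.

Our main result answers the Question for every curve.

\begin{theoremalpha}\label{ThmA}(see Theorems \ref{T:reduction} and \ref{T:main})
Let $N$ be the largest optimal integer for $C$.
\begin{enumerate}
\item The special fibre of $\X_N$ is reduced. Its singularities are of type
$$A_1,\ldots,A_8,\quad D_4,\ldots,D_7,\quad E_6,\ E_7,$$
and at most four of them are not nodes.
\item For any $d$, let $\ov J^d$ be the compactified Jacobian of degree $d$ of $\X_N/R_N$ for the canonical polarization. Then $\ov J^d/\mu_N$ is a projective minimal model of $\Pic^d_C$.
\end{enumerate}
\end{theoremalpha}

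The model $\ov J^d/\mu_N$ is modular in the following sense. It is the good moduli space of semistable torsion-free rank-$1$ sheaves on the family of reduced curves
$$[\X_N/\mu_N]\longrightarrow [\Spec R_N/\mu_N].$$
The orbifold base is needed if we want reduced curves and their usual compactified Jacobians, because for $c\geq 1$ the special fibre of a minimal model has no reduced component (Corollary \ref{C:reducedcomp}).

The proof does not use the minimal model program. The reducedness in (1), and all of (2), also hold in residue characteristic $p>e$, including mixed characteristic (Theorem \ref{T:charp}).

\vspace{0.1cm}

Our second result decides when the V-compactified Jacobians of \cite{FPV1,FPV2} are themselves minimal. A simple singularity $x$ of a plane curve has a quasi-homogeneous equation of degree $1$, with weights $w_1,w_2$. Its \emph{jumps} are the positive numbers of the form $1-aw_1-bw_2$, with $a,b\geq 1$ integers, counted once for each pair $(a,b)$. Their sum $\sigma(x)$ is the spectral genus of \cite{EF}. It is less than $1$ exactly in the following cases.
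\begin{equation}\label{E:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc|ccccc|ccc}
x&A_1&A_2&A_3&A_4&A_5&A_6&A_7&A_8&D_4&D_5&D_6&D_7&D_8&E_6&E_7&E_8\\ \hline
\sigma(x)&0&\frac16&\frac14&\frac25&\frac12&\frac9{14}&\frac34&\frac89&\frac13&\frac12&\frac35&\frac34&\frac67&\frac23&\frac79&\frac{14}{15}
\end{array}
\end{equation}

\begin{theoremalpha}\label{ThmB}(see Section \ref{Sub:which})
Let $\X$ be a model of $C$ whose special fibre $X$ is reduced with planar singularities, and let $\s$ be a V-stability condition on $X$.
\begin{enumerate}
\item The V-compactified Jacobian space $\ov J_{\X}(\s)$ is a minimal model if and only if $\X$ has at worst Du Val singularities and $c<1$.
\item If $\X$ is regular, this happens if and only if all singularities of $X$ are simple and $\sum_{x}\sigma(x)<1$.
\item If $\X$ is regular and $\s$ is general, then $\ov J_{\X}(\s)$ is a terminal minimal model if and only if all singularities of $X$ are simple and their jumps $j$ satisfy $\sum_j\lfloor nj\rfloor\leq n-2$ for every $n\geq 2$.
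\end{enumerate}
\end{theoremalpha}

For example, if $\X$ is regular and $X$ has one singular point other than nodes, then $\ov J_\X(\s)$ is minimal exactly when the Milnor number of that point is at most $8$.

\vspace{0.1cm}

When $c<1$, a minimal model can contain the N\'eron model even if the fibre of $\X_1$ is non-reduced, as happens for Kodaira's fibres $I_n^*, II^*, III^*, IV^*$. Our third result constructs such a model as a moduli space, with no base change.

\begin{theoremalpha}\label{ThmC}(see Theorem \ref{T:Simpson})
Let $X$ be a fibre of a relatively minimal fibration $S\to B$ of genus $g\geq 2$. Assume that $X$ has a component of multiplicity one and that all its multiple components are $(-2)$-curves. Let $M$ be a Simpson moduli space of sheaves on $S$ with the class of a fibre, with no strictly semistable sheaf supported on $X$.

If $c<1$, then near $X$ the closure of the relative Jacobian is an open subscheme of $M$. It is a minimal model with locally complete intersection singularities, and its locus of line bundles is the N\'eron model. If $c\geq 1$, the normalization of this closure is not a minimal model.
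\end{theoremalpha}

The hypothesis on the multiple components follows from $c<1$, with the exception of one numerical type of fibre (Corollary \ref{C:reduced}). We do not know what happens to $M$ for that type. Theorem \ref{ThmA} does cover it.

\vspace{0.1cm}

The proof of Theorem \ref{ThmA} has three steps. First, a model is minimal as soon as each component of its special fibre comes from the N\'eron model over $K_n$ for some optimal $n$ (Proposition \ref{P:criterion}). Second, a non-reduced fibre of $\X_n$ forces $m(2n)>2m(n)$ (Corollary \ref{C:reduced}). So if $n$ is optimal and this fibre is non-reduced, then $2n$ is optimal too, and the largest optimal integer must give a reduced fibre. Third, over a reduced fibre of a regular model, all components of a compactified Jacobian come from the N\'eron model (Lemma \ref{L:components}).

For Theorem \ref{ThmC} we do not estimate the dimension of $M$. We show instead that the regularity of a volume form on the main component prevents any other component from meeting it (Lemma \ref{L:linkage}).

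\vspace{0.1cm}

The link between compactified Jacobians and N\'eron models is due to Caporaso \cite{Cap}, Melo--Viviani \cite{MV} and Kass \cite{Ka}. Casalaina-Martin--Kass--Viviani \cite{CMKV2} studied canonical singularities for the universal compactified Jacobian over stable curves, and Feusi--Molcho \cite{FM} studied orbifold compactified Jacobians in the logarithmically smooth setting.

Koll\'ar \cite{Ko} compared minimal models with N\'eron models. He gave examples of minimal models that are cyclic quotients of constant families and do not contain the N\'eron model. Kim \cite{Ki} gave a Kodaira-type classification of the singular fibres for a class of minimal abelian fibrations.

The function $m$ has been studied by Edixhoven \cite{Ed}, Halle \cite{Ha}, Halle--Nicaise \cite{HN1} and Eriksson--Halle--Nicaise \cite{EHN}. Section \ref{Sec:optimal} adapts the computation of weights in \cite{MN,HN2}, with discrepancies in place of log discrepancies. The new points are the reduction theorem at the largest optimal integer and its consequences for moduli of sheaves.

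\subsection*{Open questions}
\begin{enumerate}
\item Let $X$ be a fibre with $c<1$ of the exceptional type in Corollary \ref{C:reduced}. Is the normalized closure of the Jacobian in the Simpson space a minimal model?
\item Does Theorem \ref{ThmA} have an analogue for wildly ramified curves, or over bases of higher dimension?
\end{enumerate}

\subsection*{Outline of the paper}
Section \ref{Sec:optimal} gives a criterion for a model of an abelian variety to be minimal. Section \ref{Sec:curves} proves the reduction theorem for curves. In Section \ref{Sec:cJ} we apply both to compactified Jacobians and obtain Theorems \ref{ThmA} and \ref{ThmB}. Section \ref{Sec:Simpson} proves Theorem \ref{ThmC}, and Section \ref{Sec:Examples} contains examples.

\section{Optimal divisors}\label{Sec:optimal}

In this section $A$ is an abelian variety of dimension $g$ over $K$, and $P$ is an $A$-torsor. The main result is Proposition \ref{P:criterion}.

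\subsection{Notation on models}
We write $t_n=t^{1/n}$. A \emph{model} of $P$ is a normal, flat and proper $R$-scheme $Y$ with generic fibre $P$. Its special fibre is denoted by $Y_0$, and $K_Y$ is a divisor of the canonical sheaf $\omega_{Y/R}$.

A \emph{vertical divisor} $E$ of $P$ is a component of the special fibre of some model, regarded as a valuation of the function field of $P$. Its \emph{multiplicity} is $N_E:=\ord_E(t)$. If $\theta$ is a $g$-form on $P$, then $\ord_E(\theta)$ is its order along $E$ as a rational section of $\omega_{Y/R}$. For vertical divisors of $P_{K_n}$, multiplicities and orders are taken relative to $R_n$.

Let $\A_n$ be the N\'eron model of $A_{K_n}$, and let $\theta_n$ be a generator of its module of invariant $g$-forms. We view $\theta_n$ as a nowhere vanishing form on $P_{K_n}$, and we set $\theta:=\theta_1$. A \emph{N\'eron component over $K_n$} is a component of the special fibre of the N\'eron model of $P_{K_n}$. There are none if $P(K_n)=\emptyset$.

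\begin{fact}\label{F:Neron}(see \cite[Sec.~4.3]{BLR})
Let $E'$ be a vertical divisor of $P_{K_n}$ of multiplicity one. Then $\ord_{E'}(\theta_n)\geq 0$, with equality if and only if $E'$ is a N\'eron component.
\end{fact}

Indeed, a model containing $E'$ is smooth over $R_n$ at the generic point of $E'$, so near that point it maps to the N\'eron model. This map is birational, and it is \'etale exactly where $\theta_n$ does not vanish.

\subsection{Optimal integers}
Let $m(n)$ be the colength of the base change map $\Lie(\A_1)\otimes_R R_n\hookrightarrow \Lie(\A_n)$. Up to a unit, we have
\begin{equation}\label{E:theta}
\theta_n=t_n^{m(n)}\theta.
\end{equation}
If $m_n$ denotes the same function for $A_{K_n}$, then \eqref{E:theta} gives
\begin{equation}\label{E:cocycle}
m(nr)=r\,m(n)+m_n(r).
\end{equation}
Choose $e$ such that $A_{K_e}$ has semiabelian reduction. Then $m_e=0$ by \cite[Sec.~7.4]{BLR}. We set
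$$
c:=\frac{m(e)}{e},\qquad \gamma:=\sup_{n\geq 1}\frac{m(n)+1}{n},
$$
and we call $n$ \emph{optimal} if it attains this supremum.

\begin{lemma}\label{L:optimal}
\noindent
\begin{enumerate}
\item\label{L:optimal1} We have $m(n)\leq cn$ for all $n$.
\item\label{L:optimal2} Optimal integers exist, and they are at most $e$.
\item\label{L:optimal3} We have $c<1$ if and only if $1$ is optimal, that is, if and only if $\gamma=1$.
\item\label{L:optimal4} If $N$ is the largest optimal integer, then $m_N(r)\leq r-2$ for all $r\geq 2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{E:cocycle}, $e\,m(n)\leq m(en)=n\,m(e)$, which is \eqref{L:optimal1}. Hence $(m(n)+1)/n\leq c+1/n$, with equality for $n=e$. This gives \eqref{L:optimal2}.

If $c<1$, then $m(n)\leq n-1$ for all $n$, so $\gamma=1$. If $c\geq 1$, then $\gamma\geq c+1/e>1$. This gives \eqref{L:optimal3}.

For $r\geq 2$ the integer $Nr$ is not optimal. By \eqref{E:cocycle}, this says that $r\,m(N)+m_N(r)+1<r(m(N)+1)$, which is \eqref{L:optimal4}.
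\end{proof}

\subsection{A criterion for minimality}

\begin{lemma}\label{L:basechange}
Let $E'$ be a vertical divisor of $P_{K_n}$, let $E$ be its restriction to $P$, and let $q$ be the ramification index of $E'$ over $E$. Then $qN_E=nN_{E'}$ and
$$
q\big(\ord_E(\theta)+1\big)=\ord_{E'}(\theta_n)+1+\big(n-1-m(n)\big)N_{E'}.
$$
\end{lemma}
\begin{proof}
The restriction $E$ is a vertical divisor, as one sees on the quotient of a $\mu_n$-equivariant projective model containing $E'$. The first equality computes $\ord_{E'}(t)$ in two ways.

For the second, we compute the order of $\theta$ along $E'$ in the canonical sheaf relative to $R$. By the Riemann--Hurwitz formula, it is $q(\ord_E(\theta)+1)-1$. Since $\omega_{R_n/R}=t_n^{1-n}R_n$, it is also $\ord_{E'}(\theta)+(n-1)N_{E'}$. Now apply \eqref{E:theta}.
\end{proof}

\begin{proposition}\label{P:bound}
\noindent
\begin{enumerate}
\item\label{P:bound1} Every vertical divisor $E$ of $P$ satisfies $\ord_E(\theta)\geq(1-\gamma)N_E$.
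\item\label{P:bound2} If equality holds, then $N_E$ is optimal and $E$ is the restriction of a N\'eron component over $K_{N_E}$.
\item\label{P:bound3} Conversely, let $n$ be optimal and let $E$ be the restriction of a N\'eron component $E'$ over $K_n$. Then $E'$ is unramified over $E$, we have $N_E=n$, and equality holds in \eqref{P:bound1}.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $n=N_E$, and let $E'$ be an extension of $E$ to $P_{K_n}$. At the generic point of $E$, adjoining $t_n$ amounts to adjoining an $n$-th root of a unit. So $q=1$ and $N_{E'}=1$. Lemma \ref{L:basechange} and Fact \ref{F:Neron} give
$$
\ord_E(\theta)=\ord_{E'}(\theta_n)+n-1-m(n)\geq n-1-m(n)\geq(1-\gamma)n.
$$
This proves \eqref{P:bound1} and \eqref{P:bound2}.

In the situation of \eqref{P:bound3}, Lemma \ref{L:basechange} gives $qN_E=n$ and
$$
q\ord_E(\theta)+q=n-m(n)=(1-\gamma)n+1.
$$
By \eqref{P:bound1} we have $q\ord_E(\theta)\geq(1-\gamma)n$. Hence $q=1$ and equality holds.
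\end{proof}

\begin{definition}
A vertical divisor $E$ is \textbf{optimal} if $\ord_E(\theta)=(1-\gamma)N_E$.
\end{definition}

\begin{proposition}\label{P:criterion}
Let $Y$ be a model of $P$.
\begin{enumerate}
\item\label{P:criterion1} If all components of $Y_0$ are optimal, then $Y$ is minimal. In this case, $Y$ is terminal if and only if every optimal divisor is a component of $Y_0$.
\item\label{P:criterion2} Assume that $P$ has an optimal divisor, as is the case if $P(K)\neq\emptyset$. If $Y$ is minimal, then all components of $Y_0$ are optimal.
\end{enumerate}
\end{proposition}
\begin{proof}
Part \eqref{P:criterion1}: we have $K_Y=\div(\theta)=(1-\gamma)\div(t)$, which is torsion. The discrepancy of a vertical divisor $E$ over $Y$ is therefore $\ord_E(\theta)-(1-\gamma)N_E$. It is non-negative, and it vanishes exactly when $E$ is optimal. The remaining exceptional divisors have positive discrepancy, because $P$ is smooth.

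Part \eqref{P:criterion2}: some positive multiple of $\div(\theta)$ is the divisor of a rational function. This function is a unit on $P$, so it lies in $K$. Hence $\div(\theta)=\rho\div(t)$ for some $\rho\in\QQ$. Proposition \ref{P:bound}\eqref{P:bound1}, applied to a component of $Y_0$, gives $\rho\geq 1-\gamma$. An optimal divisor has non-negative discrepancy over $Y$, which gives $\rho\leq 1-\gamma$.
\end{proof}

\begin{corollary}\label{C:reducedcomp}
If the special fibre of a minimal model of $P$ has a component of multiplicity one, then $c<1$.
\end{corollary}
\begin{proof}
Such a component gives a $K$-point of $P$. So it is an optimal divisor, and the integer $1$ is optimal.
\end{proof}

\section{The optimal reduction of a curve}\label{Sec:curves}

From now on $A$ is the Jacobian of $C$, and $P=\Pic^d_C$ for some $d$. In this section we prove the first part of Theorem \ref{ThmA}.

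\subsection{Notation on curves}
Models of $C$ are normal, flat and projective. For a model $\X$, we let $p_g(\X)$ be the sum of the geometric genera of its singular points. On a regular model we write $\omega$ for the relative canonical class. It is nef on the minimal regular model.

\begin{fact}\label{F:Lie}
For any model $\X$ of $C$, the module $H^1(\X,\O)$ is a submodule of $\Lie(\A_1)$ of colength $p_g(\X)$.
\end{fact}
\begin{proof}
Suppose first that $\X$ is regular. The kernel and the cokernel of $H^1(\X,\O)\to\Lie(\A_1)$ have the same finite length by \cite[Thm.~3.1]{LLR}, and the source is free by \cite[Thm.~7.2.1]{Ra}. So the map is an isomorphism (compare \cite[Prop.~2.4.4]{EHN}). The general case follows from the Leray spectral sequence of a resolution.
\end{proof}

In particular, the two definitions of $m(n)$ that we have given agree.

\subsection{Quadratic base change}

\begin{lemma}\label{L:quadratic}
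Let $\X$ be a regular model of $C$ with special fibre $X$, and let $D:=\lfloor X/2\rfloor$. Then
$$
m(2)\geq\frac{\omega\cdot D-D^2}{2}.
$$
\end{lemma}
\begin{proof}
Write $X=2D+Z$, so that $Z$ is reduced, and possibly empty. Inside the function field of $C_{K_2}$, consider the sheaf
$$
\O_\X\oplus t_2\,\O_\X(D).
$$
It is a finite $\O_\X$-algebra, locally of the form $\O_\X[w]/(w^2-h)$ with $h$ an equation of $Z$. Its spectrum $\Y$ is Cohen--Macaulay and regular in codimension one. So $\Y$ is a model of $C_{K_2}$.

On $\X$ we have the exact sequence
$$
0\to\O_\X\otimes_R R_2\to\O_\Y\to\O_D(D)\to 0.
$$
Hence $H^1(\X,\O)\otimes_R R_2$ has colength $h^1(\O_D(D))$ in $H^1(\Y,\O)$. By Fact \ref{F:Lie}, the first module is $\Lie(\A_1)\otimes_R R_2$, and the second is contained in $\Lie(\A_2)$. Therefore, by Riemann--Roch,
$$
m(2)\geq h^1(\O_D(D))\geq-\chi(\O_D(D))=\frac{\omega\cdot D-D^2}{2}.\qedhere
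$$
\end{proof}

\begin{corollary}\label{C:reduced}
Let $X$ be the special fibre of the minimal regular model of $C$, and let $D=\lfloor X/2\rfloor$.
\begin{enumerate}
\item\label{C:reduced1} If $m(2)=0$, then $X$ is reduced.
\item\label{C:reduced2} Assume that $c<1$ and that $X$ has a component of multiplicity one. Then either all multiple components of $X$ are $(-2)$-curves, or $\omega\cdot D=1$ and $D^2=-1$.
\end{enumerate}
\end{corollary}
\begin{proof}
We have $\omega\cdot D\geq 0$. By Zariski's lemma, $D^2\leq 0$, with equality only if $D$ is a rational multiple of $X$.

If $m(2)=0$, then $\omega\cdot D=D^2=0$. So $D=rX$ with $r(2g-2)=0$, and $D=0$.

If $c<1$, then $m(2)\leq 1$. If moreover $D\neq 0$ and $X$ has a component of multiplicity one, then $D^2<0$. So $(\omega\cdot D,D^2)$ is $(0,-2)$ or $(1,-1)$. In the first case $\omega$ has degree $0$ on every component of $D$, so these components are $(-2)$-curves.
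\end{proof}

\subsection{Reduced fibres}

The jumps of the simple singularities, as defined in the Introduction, are the positive numbers in the following list, where $b\geq 1$:
\begin{equation}\label{E:jumps}
A_l:\ \tfrac12-\tfrac{b}{l+1};\qquad D_l:\ \tfrac{l-2b}{2l-2};\qquad E_6:\ \tfrac5{12},\tfrac2{12},\tfrac1{12};\qquad E_7:\ \tfrac49,\tfrac29,\tfrac19;\qquad E_8:\ \tfrac7{15},\tfrac4{15},\tfrac2{15},\tfrac1{15}.
\end{equation}
Their sums are the entries of \eqref{E:table}. Moreover $\sigma(A_9)=\sigma(D_9)=1$, and $\sigma$ increases along each of the two infinite series.

\begin{proposition}\label{P:reducedfibre}
Let $\X$ be a regular model of $C$ whose special fibre $X$ is reduced.
\begin{enumerate}
\item If all singularities of $X$ are simple, then $m(n)=\sum_j\lfloor nj\rfloor$, where $j$ runs over the jumps of all the singular points. In particular, $c=\sum_x\sigma(x)$.
\item If some singularity of $X$ is not simple, then $c\geq 1$.
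\end{enumerate}
\end{proposition}
\begin{proof}
The surface $\X\otimes_R R_n$ is normal, since its special fibre is reduced. By Fact \ref{F:Lie},
$$
m(n)=p_g(\X\otimes_R R_n)=\sum_x p_g(z^n=f_x),
$$
where $f_x(u,v)$ is a local equation of $X$ at the singular point $x$.

Suppose that $f_x$ is quasi-homogeneous of degree $1$ with weights $w_1,w_2$. By \cite{Wa}, the geometric genus of $z^n=f_x$ is the number of triples of positive integers $(a,b,i)$ with $aw_1+bw_2+i/n\leq 1$. This number is $\sum_j\lfloor nj\rfloor$, where $j$ runs over the positive values of $1-aw_1-bw_2$. This proves (1).

A non-simple plane curve singularity deforms to a quasi-homogeneous one of type $X_9$ or $J_{10}$ (see \cite[Sec.~15]{AGV}). The weights are $(\frac14,\frac14)$ and $(\frac13,\frac16)$ respectively. The count above gives $p_g=4$ for $X_9$ with $n=4$, and $p_g=7$ for $J_{10}$ with $n=6$. The geometric genus is upper semicontinuous \cite{El}, so $m(4)\geq 4$ or $m(6)\geq 7$. In both cases $c\geq 1$ by Lemma \ref{L:optimal}\eqref{L:optimal1}.
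\end{proof}

\begin{theorem}\label{T:reduction}
Let $N$ be the largest optimal integer for $C$. Then the special fibre of $\X_N$ is reduced, its singularities are simple, and their jumps satisfy
\begin{equation}\label{E:terminal}
\sum_j\lfloor rj\rfloor\leq r-2\quad\text{for all } r\geq 2.
\end{equation}
In particular, they have Milnor number at most $8$, they are not of type $D_8$ or $E_8$, and at most four of them are not nodes.
\end{theorem}
\begin{proof}
By Lemma \ref{L:optimal}\eqref{L:optimal4}, we have $m_N(r)\leq r-2$ for all $r\geq 2$. For $r=2$, Corollary \ref{C:reduced}\eqref{C:reduced1} applied to $C_{K_N}$ shows that the fibre is reduced. For $r$ sufficiently divisible, we see that $C_{K_N}$ has base change conductor less than $1$. By Proposition \ref{P:reducedfibre}, the singularities appear in \eqref{E:table} and satisfy \eqref{E:terminal}.

Condition \eqref{E:terminal} excludes $D_8$ when $r=7$, and $E_8$ when $r=15$. Every simple singularity other than a node has a jump that is at least $\frac16$. So the case $r=6$ shows that there are at most four such points.
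\end{proof}

\section{Compactified Jacobians}\label{Sec:cJ}

In this section we prove Theorem \ref{ThmB} and the second part of Theorem \ref{ThmA}.

\subsection{V-compactified Jacobians}
Let $\X$ be a model of $C$ whose special fibre $X$ is reduced with planar singularities. A V-stability condition $\s$ of characteristic $\chi$ on $X$ assigns an integer $\s_Z$ to each biconnected subcurve $Z$, subject to the axioms of \cite{FPV1,FPV2}. A torsion-free rank-$1$ sheaf $I$ with $\chi(I)=\chi$ is \emph{$\s$-semistable} if its torsion-free restriction to each such $Z$ has Euler characteristic at least $\s_Z$. The \emph{canonical polarization} is the classical V-stability condition
$$
\s_Z=\left\lceil\frac{\chi\cdot\deg(\omega_X|_Z)}{2g-2}\right\rceil.
$$
Let $\ov\J_\X(\s)$ be the stack over $R$ of $\s$-semistable sheaves. Its generic fibre parametrizes the line bundles of degree $d=\chi+g-1$ on $C$.

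\begin{fact}\label{F:FPV}(see \cite[Thms.~A, B, C]{FPV1} and \cite{FPV2})
The stack $\ov\J_\X(\s)$ has a good moduli space $\ov J_\X(\s)$, which is a flat and proper $R$-scheme with reduced fibres. It is projective if $\s$ is classical, and it is the $\mathbb G_m$-rigidification of the stack if $\s$ is general. The special fibre of the stack is reduced, and its smooth locus consists of the line bundles.
\end{fact}

The scheme $\ov J_\X(\s)$ has a smooth generic fibre and a reduced special fibre. So it is normal, and it is a model of $P=\Pic^d_C$.

\begin{lemma}\label{L:components}
Every component $E$ of the special fibre of $\ov J_\X(\s)$ satisfies $N_E=1$ and $\ord_E(\theta)=p_g(\X)$. If $\X$ is regular and $\s$ is general, then these components are exactly the N\'eron components over $K$.
\end{lemma}
\begin{proof}
Let $\P\subset\Pic^d_{\X/R}$ be the open subscheme of $\s$-semistable line bundles. It is smooth over $R$, and there is a morphism $\P\to\ov J_\X(\s)$ that is the identity on generic fibres. By Fact \ref{F:FPV}, some component $E'$ of the special fibre of $\P$ dominates $E$. The local rings at $E$ and $E'$ are discrete valuation rings of the same field, and one dominates the other. So they are equal.

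The relative tangent bundle of $\P$ is $H^1(\X,\O)\otimes_R\O_\P$. The form $\theta$ takes a unit value on a basis of $\Lie(\A_1)$. By Fact \ref{F:Lie}, its value on a basis of $H^1(\X,\O)$ has order $p_g(\X)$. This proves the first assertion.

Now let $\X$ be regular and $\s$ general. By Fact \ref{F:Neron}, each $E$ is a N\'eron component. Every point of $P(K)$ extends to a section of $\ov J_\X(\s)$. Since the Brauer group of $R$ is trivial, this section is given by a flat family of torsion-free sheaves. Such a family has depth $2$ at the closed points of the regular surface $\X$, so it is a line bundle. Hence the morphism from $\P$ to the N\'eron model is surjective on $R$-points, and every N\'eron component occurs.
\end{proof}

\subsection{Which compactified Jacobians are minimal}\label{Sub:which}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Since $X$ is reduced, we have $P(K)\neq\emptyset$. By Proposition \ref{P:criterion} and Lemma \ref{L:components}, the model $\ov J_\X(\s)$ is minimal if and only if $p_g(\X)=1-\gamma$. As $\gamma\geq 1$, this means that $p_g(\X)=0$ and $\gamma=1$. The surface $\X$ is Gorenstein, so the first condition says that its singularities are Du Val. The second says that $c<1$. This proves (1), and (2) follows from Proposition \ref{P:reducedfibre}.

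In the situation of (3), the components of the special fibre are the N\'eron components over $K$. By Propositions \ref{P:bound} and \ref{P:criterion}, the model is minimal and terminal if and only if $1$ is the only optimal integer. This means that $m(n)\leq n-2$ for all $n\geq 2$. We conclude by Proposition \ref{P:reducedfibre}.
\end{proof}

\begin{remark}\label{R:nonlc}
If $\X$ is regular and $c>1$, then $\ov J_\X(\s)$ is not log canonical. Indeed, $\div(\theta)=0$ on this model. By Lemma \ref{L:basechange}, the restriction $E$ of a N\'eron component over $K_e$ satisfies $q(\ord_E(\theta)+1)=e(1-c)<0$.
\end{remark}

\subsection{The modular minimal model}

Let $C$ be arbitrary, and let $N$ be its largest optimal integer. By Theorem \ref{T:reduction}, the special fibre of $\X_N$ is reduced. Its singularities are planar because $\X_N$ is regular. Let $\ov\J^d\to\ov J^d$ be the compactified Jacobian stack and space of degree $d$ of $\X_N/R_N$, for the canonical polarization.

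The Galois group $\mu_N$ acts on $\X_N$, by the uniqueness of the minimal regular model. It preserves the canonical polarization, so it acts on $\ov\J^d$ and on $\ov J^d$. The stack $[\ov\J^d/\mu_N]$ parametrizes semistable sheaves on the fibres of $[\X_N/\mu_N]\to[\Spec R_N/\mu_N]$, and its good moduli space is $\ov J^d/\mu_N$.

\begin{theorem}\label{T:main}
The scheme $Y:=\ov J^d/\mu_N$ is a projective minimal model of $\Pic^d_C$. The morphism $\ov J^d\to Y$ is \'etale in codimension one, all components of $Y_0$ have multiplicity $N$, and $NK_Y\sim 0$.
\end{theorem}
\begin{proof}
The scheme $Y$ is normal, flat and projective over $R$, with generic fibre $P=\Pic^d_C$. The components of $Y_0$ are the restrictions of the components of the special fibre of $\ov J^d$. Since $\X_N$ is regular, the latter are N\'eron components over $K_N$, by Lemma \ref{L:components} and Fact \ref{F:Neron}.

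As $N$ is optimal, Proposition \ref{P:bound}\eqref{P:bound3} shows that they are unramified over $Y$, and that the components of $Y_0$ are optimal of multiplicity $N$. So $Y$ is minimal by Proposition \ref{P:criterion}\eqref{P:criterion1}. Finally, $N\div(\theta)=(N-1-m(N))\div(t)$.
\end{proof}

\begin{remark}
By Propositions \ref{P:bound} and \ref{P:criterion}, every terminal minimal model of $\Pic^d_C$ has a crepant birational map to $Y$ whose inverse contracts no divisor. The components of its special fibre are indexed by the pairs formed by an optimal integer $n$ and a $\mu_n$-orbit of N\'eron components over $K_n$. Such a component has multiplicity $n$.
\end{remark}

\subsection{Positive and mixed characteristic}

In this subsection only, $R$ is a complete discrete valuation ring with uniformizer $t$ and with algebraically closed residue field of characteristic $p>0$. We define $m(n)$ and optimal integers using the extensions $K(t^{1/n})$ with $n$ prime to $p$.

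\begin{theorem}\label{T:charp}
Assume that $C$ has stable reduction over an extension of degree $e<p$, and let $N$ be the largest optimal integer. Then the special fibre of $\X_N$ is reduced, and $\ov J^d/\mu_N$ is a projective minimal model of $\Pic^d_C$.
\end{theorem}
\begin{proof}
Lemmas \ref{L:optimal} and \ref{L:basechange} hold for integers prime to $p$, with the same proofs. Facts \ref{F:Neron} and \ref{F:FPV} hold in any characteristic. Fact \ref{F:Lie} holds because the index of $C$ divides $e$, hence is prime to $p$, so that Raynaud's theorem applies.

If $p=2$, then $e=N=1$ and the fibre is nodal. If $p>2$, then Lemma \ref{L:quadratic} holds, and the fibre of $\X_N$ is reduced as before.

The proof of Proposition \ref{P:bound}\eqref{P:bound1} applies when $N_E$ is prime to $p$. It remains to prove the same inequality when $p$ divides $N_E$, since the proofs of Proposition \ref{P:bound}\eqref{P:bound3}, Proposition \ref{P:criterion}\eqref{P:criterion1} and Theorem \ref{T:main} then apply unchanged.

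Let $E'$ be an extension of $E$ to $P_{K_e}$. A fine compactified Jacobian of the regular nodal model $\X_e$ is given locally, up to a smooth factor, by equations $x_1y_1=\cdots=x_ry_r=t_e$ (see \cite{CMKV1}). Together with its special fibre it is a toroidal pair, so it is log canonical. Its canonical sheaf is generated by $\theta_e$, by Lemma \ref{L:components}. Hence $\ord_{E'}(\theta_e)+1\geq N_{E'}$.

Lemma \ref{L:basechange} now gives $\ord_E(\theta)+1\geq(1-c)N_E$. Since $N_E\geq p>e$, we get
$$
\ord_E(\theta)>\Big(1-c-\frac1e\Big)N_E\geq(1-\gamma)N_E.\qedhere
$$
\end{proof}

\section{Non-reduced fibres}\label{Sec:Simpson}

We return to characteristic $0$ and prove Theorem \ref{ThmC}.

\subsection{A criterion for openness}

The following lemma is in the spirit of linkage \cite{PS}. It makes no assumption on the dimension of the other components.

\begin{lemma}\label{L:linkage}
Let $M$ be the zero scheme of a section of a vector bundle $V$ of rank $r$ on a smooth variety $U$. Let $M^0$ be an irreducible component of $M$ of codimension $r$, with its reduced structure, and assume that $M$ is generically reduced along $M^0$. Let $\nu:\wt M\to M^0$ be a resolution.

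Let $\eta$ be a generator of $\omega_U\otimes\det V$ at a point $x\in M^0$, and view it by adjunction as a rational top form on $M^0$. If $\nu^*\eta$ is regular over a neighbourhood of $x$, then $M=M^0$ as schemes near $x$, and $M$ is normal with rational singularities there.
\end{lemma}
\begin{proof}
We work locally at $x$. By assumption, $\eta$ is a section of
$$
\nu_*\omega_{\wt M}\subseteq\omega_{M^0}=\Ext^r_U(\O_{M^0},\omega_U).
$$
Let $\mathcal K$ be the Koszul complex of the section. The morphism $\mathcal K\to\O_M\to\O_{M^0}$ induces an $\O_U$-linear map
$$
\omega_{M^0}\longrightarrow\Ext^r_U(\mathcal K,\omega_U)=(\omega_U\otimes\det V)|_M.
$$
At the generic point of $M^0$, this map is the adjunction isomorphism. So it sends $\eta$ to $h\eta$, where $h\in\O_M$ restricts to $1$ on $M^0$. In particular $h$ is a unit at $x$. The ideal of $M^0$ in $M$ annihilates $\omega_{M^0}$, so it annihilates $h$. Hence this ideal is zero.

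Thus $M=M^0$ is a complete intersection, and $\nu_*\omega_{\wt M}=\omega_M$. Grauert--Riemenschneider vanishing and duality give $R\nu_*\O_{\wt M}=\O_M$.
\end{proof}

\subsection{Stable sheaves on a fibred surface}

Let $f:S\to B$ be a relatively minimal fibration of genus $g\geq 2$, with $S$ and $B$ smooth and projective. Fix $b\in B$ and a local parameter $t$ at $b$. Let $X$ be the fibre over $b$, and let $C$ be the generic fibre over $K=k((t))$. We assume that $X$ has a component of multiplicity one, so that $C(K)\neq\emptyset$.

Fix an ample divisor $H$ and an integer $\chi$. Consider the moduli space \cite{Si} of $H$-semistable pure one-dimensional sheaves on $S$ with Euler characteristic $\chi$ and with first Chern class numerically equivalent to $X$. By Zariski's lemma, the support cycle of such a sheaf is a rational combination of fibres. If the support meets a non-multiple fibre, then the cycle is that fibre.

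Let $B^\circ$ be a neighbourhood of $b$ over which all other fibres are smooth. Let $M$ be the open subscheme of sheaves supported over $B^\circ$, and let $M^0\subseteq M$ be the closure of the locus of line bundles on smooth fibres, with its reduced structure.

We assume that all sheaves in $M$ are stable. This holds if $\chi\neq 0$ and $H$ is general, because no divisor strictly between $0$ and $X$ is proportional to $X$.

\begin{theorem}\label{T:Simpson}
\noindent
\begin{enumerate}
\item If $c\geq 1$, then the normalization of $M^0$ does not give a minimal model over $R$.
\item Assume that $c<1$ and that all multiple components of $X$ are $(-2)$-curves. Then $M^0$ is an open subscheme of $M$, and it is a normal local complete intersection. Over $R$ it is a minimal model of $\Pic_C^{\chi+g-1}$, and its locus of line bundles is the N\'eron model.
\end{enumerate}
\end{theorem}
\begin{proof}
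We shrink $B^\circ$ whenever necessary. For any $F\in M$, Riemann--Roch gives
\begin{equation}\label{E:RR}
\dim\Ext^1(F,F)-\dim\Ext^2(F,F)=1.
\end{equation}
Let $\nu:\wt M\to M^0$ be a projective resolution that is an isomorphism over the smooth locus. Taking supports defines a map $M^0\to B^\circ$ whose graph is closed, so this map is a morphism on the normalization of $M^0$. We get a projective morphism $\wt M\to B^\circ$ with connected fibres. We take $\theta$ to be a generator of $\det f_*\omega_{S/B}$ at $b$, which is allowed by Fact \ref{F:Lie}.

\vspace{0.1cm}

\underline{Step I: line bundles.}
Let $\P\subset\Pic_{S/B}$ be the open locus of stable line bundles of Euler characteristic $\chi$ on the fibres over $B^\circ$. It is smooth over $B^\circ$, and $\theta$ generates its relative canonical sheaf.

For $F\in\P$, the space $\Ext^2(F,F)$ is dual to the space of canonical forms on the fibre, so it has dimension $g$. By \eqref{E:RR}, the tangent space to $M$ at $F$ has dimension $g+1=\dim\P$. Hence $M$ is smooth at $F$, and the injective morphism $\P\to M$ is an open immersion.

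By Langton's theorem \cite[Thm.~2.B.1]{HL}, every line bundle of Euler characteristic $\chi$ on $C$ extends to a flat family of stable sheaves over $R$. This family is a line bundle, as in the proof of Lemma \ref{L:components}. So the morphism from $\P_R$ to the N\'eron model is surjective. It is also \'etale, birational and separated, hence an isomorphism.

In particular, the special fibre of the normalization of $M^0$ has a component of multiplicity one. So (1) follows from Corollary \ref{C:reducedcomp}. From now on we assume the hypotheses of (2).

\vspace{0.1cm}

\underline{Step II: canonical forms.}
Replace $B$ by a double cover branched along a general divisor of large degree, and $b$ by one of its preimages. This does not change the formal neighbourhood of $X$, so it does not affect the statement. It makes $f_*\omega_S$ globally generated. We can therefore choose a subspace $W\subseteq H^0(S,\omega_S)$ of dimension $g$ that maps isomorphically onto $H^0(X,\omega_S|_X)$. The same then holds for all fibres over $B^\circ$.

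Let $Z=X-X_{\rm red}$. The kernel of the restriction of $H^0(X,\omega_S|_X)$ to $X_{\rm red}$ is $H^0(Z,\omega_Z)$, which is dual to $H^1(Z,\O_Z)$. The divisor $Z$ is supported on $(-2)$-curves that contract to rational double points, so this space is zero.

Hence $W\to\Hom(F,F\otimes\omega_S)$ is injective for every $F\in M$. By Serre duality, the composition
\begin{equation}\label{E:cosection}
a:\Ext^2(F,F)\xrightarrow{\operatorname{tr}}H^2(S,\O_S)\longrightarrow W^\vee
\end{equation}
is surjective. It is an isomorphism for $F\in\P$.

\vspace{0.1cm}

\underline{Step III: local equations.}
The scheme $M$ has a perfect obstruction theory $\mathbb E$ with tangent spaces $\Ext^1(F,F)$ and obstruction spaces $\Ext^2(F,F)$ (see \cite{Mo}). Near a point $x=[F]$ of $M^0$, we can thus write $M$ as the zero scheme of a section $s$ of a vector bundle $\wt V$ on a smooth variety $U$, with
$$
T_xU=\Ext^1(F,F),\qquad \wt V_x=\Ext^2(F,F),\qquad \mathbb E=[\wt V^\vee\xrightarrow{ds}\Omega_U]|_M.
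$$
Extend \eqref{E:cosection} to a surjection $\wt V\to W^\vee\otimes\O_U$, and choose a splitting $\wt V=V\oplus(W^\vee\otimes\O_U)$. Write $s=(s',s'')$ accordingly.

The trace of an obstruction class of $F$ is the corresponding obstruction class of $\det F$, by a theorem of Mukai and Artamkin \cite[Thm.~4.5.3]{HL}. It vanishes because $\Pic(S)$ is smooth. Let $I$ be the ideal of $M$ in the local ring $(\O_{U,x},\m)$. For large $l$, the obstruction for the small extension
$$
\O_{U,x}/(\m I+\m^l)\to\O_{U,x}/(I+\m^l)
$$
is the class of $s$ in $\wt V_x\otimes I/\m I$. Hence the components of $s''$ lie in $\m I$.

By Nakayama's lemma, $M$ is the zero scheme of $s'$ near $x$. By \eqref{E:RR}, we have $\dim U-\operatorname{rk}V=g+1$. Fixing a basis of $W$, we obtain
$$
\det\mathbb E\cong(\omega_U\otimes\det V)|_M.
$$
On $\P$, the isomorphism $a$ identifies $\det\mathbb E$ with $\omega_\P$. Since $a\circ ds=0$ on $M$, in each chart this identification is the adjunction isomorphism for $s'$.

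\vspace{0.1cm}

\underline{Step IV: the volume form.}
We claim that $\det\mathbb E$ has degree $0$ on every smooth projective curve $\Gamma$ that maps to the fibre of $\wt M$ over $b$. By Tsen's theorem, there is a universal sheaf $\mathcal F$ on $S\times\Gamma$. It has rank $0$ and $c_1(\mathcal F)=[X\times\Gamma]$. Hence
$$
\operatorname{ch}(\mathcal F)^\vee\operatorname{ch}(\mathcal F)=-c_1(\mathcal F)^2=0,
$$
and the claim follows from Grothendieck--Riemann--Roch.

By Step III, the form $\xi:=\theta\wedge dt$ is a rational section of $\nu^*\det\mathbb E$ with no zeros or poles on $\P$. Its divisor is supported on the fibre over $b$ and is numerically trivial there. By Zariski's lemma, it is a multiple of that fibre. It has coefficient $0$ along the N\'eron components, so it is zero. Thus $\xi$ generates $\nu^*\det\mathbb E$.

It follows that a local generator $\eta$ of $\omega_U\otimes\det V$ pulls back to a unit times $\xi$. Since $c<1$, we have $\gamma=1$, and Proposition \ref{P:bound}\eqref{P:bound1} shows that $\xi$ is a regular form on $\wt M$.

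By Lemma \ref{L:linkage}, we have $M=M^0$ near every point of $M^0$, and $M^0$ is a normal local complete intersection with rational singularities. Its canonical sheaf is generated by $\xi$. Rational Gorenstein singularities are canonical, so $M^0$ gives a minimal model.
\end{proof}

\section{Examples}\label{Sec:Examples}

\subsection{Nodal curves}
If $X$ is nodal, then $c=0$, and the total space of any one-parameter smoothing has singularities of type $A$. By Theorem \ref{ThmB}, all the smoothable compactified Jacobians classified in \cite{FPV2} give minimal models, for every one-parameter smoothing.

\subsection{One singular point other than nodes}
Let $\X$ be a minimal regular model whose special fibre is reduced and has exactly one singular point $x$ that is not a node. Let $\s$ be general. For a singularity in \eqref{E:table}, condition \eqref{E:terminal} holds automatically when $r(1-\sigma(x))>1$, and the remaining values of $r$ are checked with \eqref{E:jumps}. We find that $\ov J_\X(\s)$ is:
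\begin{itemize}
\item terminal, if $x$ is of type $A_2,\ldots,A_8$, $D_4,\ldots,D_7$, $E_6$ or $E_7$;
\item canonical but not terminal, if $x$ is of type $D_8$ or $E_8$;
\item not canonical, in all other cases.
\end{itemize}
In the first case $N=1$, so every singularity listed in Theorem \ref{ThmA} occurs. For $A_{10}$ we have $c=25/22$, and $\ov J_\X(\s)$ is not log canonical by Remark \ref{R:nonlc}.

For a cusp we have $e=6$, and $\mu_6$ acts faithfully on the Jacobian of the elliptic tail of the stable reduction. So the Galois quotient of the canonical compactified Jacobian of the stable reduction has components of multiplicity $6$. As $1$ is the only optimal integer, this quotient is not minimal.

\subsection{A family of curves of genus two}
Let $C_a$ be the curve $y^2=x^5+t^a$. The Weierstrass model of $C_1$ is regular, and its special fibre has one singular point, of type $A_4$. So $m(n)=\lfloor n/10\rfloor+\lfloor 3n/10\rfloor$ for $C_1$. The curve $C_a$ is the base change of degree $a$ of $C_1$, so its function $m$ is given by \eqref{E:cocycle}. We obtain the following table, whose last row describes the special fibre of $\X_N$.
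$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccc}
a&1&2&3&4&5&6&7&8&9\\ \hline
c&\frac25&\frac45&\frac65&\frac35&1&\frac75&\frac45&\frac65&\frac85\\
\text{optimal integers}&1&1,2,5&10&1&2&5&1,2,3&5&10\\
\text{singularities}&A_4&\text{none}&\text{none}&D_6&\text{none}&\text{none}&A_4&\text{none}&\text{none}
\end{array}
$$
For $a=7$, stable reduction needs an extension of degree $10$, while $N=3$. So $K_N$ need not be contained in the minimal field of stable reduction.

For $a=2$, the Weierstrass model has an integral special fibre and a Du Val singularity. So the multiple components of the special fibre of the minimal regular model are $(-2)$-curves, and Theorem \ref{ThmC} applies. Here we get two modular minimal models: a quotient of an abelian scheme by $\mu_5$, and a space of stable sheaves that contains the N\'eron model.

\end{document}
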